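\documentclass{amsart}
\usepackage{amssymb}
\usepackage{url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\bU{{\bf U}}
\def\bV{{\bf V}}
\def\bW{{\bf W}}
\def\conv{{\rm conv}\,}

\begin{document}

\title[Higher rank numerical ranges without canonical forms]
{Higher rank numerical ranges and totally isotropic subspaces
without canonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short, self-contained proof is given of the theorem of Li and Sze
that describes the rank-$k$ numerical range of a complex matrix as an
intersection of closed half planes. The proof rests on one elementary
lemma about a pair of Hermitian forms, which is applied first to glue
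positive subspaces along a real pencil, and then to produce a totally
isotropic subspace. Neither the canonical form under ${}^*$congruence
nor an eigenvalue imbedding theorem is needed, and normal matrices
require no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

Write $M_n$ for the set of complex $n\times n$ matrices, and fix
$1\le k\le n$. An $n\times k$ matrix $X$ is an {\it isometry} if
$X^*X=I_k$. Motivated by quantum error correction, Choi, Kribs and
\.Zyczkowski \cite{CKZ} attached to each $A\in M_n$ its
{\it rank-$k$ numerical range}
$$\Lambda_k(A)=\{\mu\in\IC: X^*AX=\mu I_k
\hbox{ for some $n\times k$ isometry } X\}.$$
Equivalently, $\mu\in\Lambda_k(A)$ when $PAP=\mu P$ for an orthogonal
projection $P$ of rank $k$. The convexity of this set was conjectured
in \cite{CGHK}, and was reduced there to the assertion that
\begin{equation}\label{eq:block}
0\in\Lambda_k\left(
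\begin{pmatrix} I_k & R\\ S^* & -I_k\end{pmatrix}\right)
\qquad\hbox{for all } R,S\in M_k.
\end{equation}
Woerdeman \cite{W} settled the conjecture by means of the theory of
algebraic Riccati equations. Li and Sze \cite{LS} obtained the stronger
result that
\begin{equation}\label{eq:LS}
\Lambda_k(A)=\bigcap_{\xi\in[0,2\pi)}
\left\{\mu\in\IC: e^{i\xi}\mu+e^{-i\xi}\bar\mu\le
\lambda_k(e^{i\xi}A+e^{-i\xi}A^*)\right\},
\end{equation}
where $\lambda_1(H)\ge\cdots\ge\lambda_n(H)$ are the eigenvalues of a
Hermitian matrix $H$. They first handle normal matrices, by an
induction with several cases that ends with the imbedding theorem of
Fan and Pall \cite{FP}. They then pass to arbitrary matrices through
the ${}^*$congruence canonical form of Horn and Sergeichuk \cite{HS},
counting nonnegative eigenvalues for each of its three types of blocks.
Theirs is the only earlier proof of (\ref{eq:LS}) known to us.

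The purpose of this note is to prove (\ref{eq:LS}), for all $A$ and
$k$, without any of these steps. We prove a version of
(\ref{eq:block}) directly (Lemma \ref{lem:pair}) and use it in two
ways. First, it shows that if a Hermitian pencil is positive definite
on a $k$-dimensional subspace over each of two overlapping intervals,
then the same holds over their union (Lemma \ref{lem:glue}). Letting
the interval exhaust $\IR$, we obtain two $k$-dimensional subspaces on
which the imaginary part of $A-\mu I_n$ is zero and the real part has
opposite signs. Second, it combines these two subspaces into one on
which $A-\mu I_n$ is zero.

The statements of both lemmas have precedents.
Lemma \ref{lem:pair} is a semidefinite form of (\ref{eq:block}), so its
substance is in \cite{CGHK,W}. Our proof of it is the standard
invariant subspace argument from the theory of Riccati equations; see
\cite{LR,La}. Lemma \ref{lem:glue} is equivalent to a max-min principle
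for pairs of Hermitian matrices announced by Karow \cite{K}, and for
$k=1$ it is the Hermitian version of Yuan's lemma \cite{Y}. We have not
seen Karow's proof and cannot compare it with ours. What we contribute
is the derivation of Lemma \ref{lem:glue} from Lemma \ref{lem:pair} by
subtracting a block diagonal pencil, and the derivation of
(\ref{eq:LS}) from the two lemmas.

None of the results just mentioned is assumed. Besides compactness and
the Cayley--Hamilton theorem, the proof uses two textbook facts; see
\cite{HJ}.

\begin{itemize}
\item[I.] {\it Courant--Fischer theorem:} If $H\in M_n$ is Hermitian,
then $\lambda_k(H)$ is the maximum, over all $n\times k$ isometries
$X$, of the smallest eigenvalue of $X^*HX$.
\item[II.] {\it Schur triangularization:} Each $T\in M_n$ is unitarily
similar to an upper triangular matrix with the eigenvalues in any
prescribed order. Hence, given any $k$ eigenvalues of $T$, counted with
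multiplicity, there are an $n\times k$ isometry $Z$ and a matrix
$R\in M_k$ with these eigenvalues such that $TZ=ZR$.
\end{itemize}

\section{Higher rank numerical range}

\begin{definition}
For $A\in M_n$, denote the right side of (\ref{eq:LS}) by
$\Omega_k(A)$.
\end{definition}

Write $A-\mu I_n=H+iG$ with $H$ and $G$ Hermitian. Since
$$e^{i\xi}(A-\mu I_n)+e^{-i\xi}(A-\mu I_n)^*
=2(\cos\xi)H-2(\sin\xi)G,$$
we have $\mu\in\Omega_k(A)$ if and only if
\begin{equation}\label{eq:pencil}
\lambda_k(sH+tG)\ge 0\qquad\hbox{for all } s,t\in\IR.
\end{equation}

\begin{theorem}[Li and Sze]\label{main}
If $A\in M_n$ and $1\le k\le n$, then $\Lambda_k(A)=\Omega_k(A)$.
\end{theorem}

As in \cite{LS}, the conjectures of \cite{CGHK} and \cite{CHKZ} follow.

\begin{corollary}
The set $\Lambda_k(A)$ is convex for every $A\in M_n$.
\end{corollary}

\begin{corollary}
For a normal matrix $A\in M_n$ with eigenvalues $a_1,\dots,a_n$,
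$$\Lambda_k(A)=\bigcap_{1\le j_1<\cdots<j_{n-k+1}\le n}
\conv\{a_{j_1},\dots,a_{j_{n-k+1}}\}.$$
\end{corollary}

The first holds because half planes are convex. For the second, note
that $\mu\notin\Omega_k(A)$ exactly when, for some $\xi$, at least
$n-k+1$ of the numbers $e^{i\xi}(a_j-\mu)$ have negative real part.
This says that a line strictly separates $\mu$ from some $n-k+1$ of the
eigenvalues.

\medskip
The proof of Theorem \ref{main} consists of the four lemmas below.
For Hermitian $H$, the notation $H>0$ means positive definite and
$H\ge0$ means positive semidefinite. We say that $H\ge0$ {\it on} a
subspace $\bV$ if $x^*Hx\ge0$ for all $x\in\bV$, and that $H=0$
{\it on} $\bV$ if $x^*Hy=0$ for all $x,y\in\bV$.

\begin{lemma}\label{lem:easy}
For every $A\in M_n$, we have $\Lambda_k(A)\subseteq\Omega_k(A)$.
\end{lemma}

\begin{proof}
If $X$ is an isometry with $X^*AX=\mu I_k$, then $X^*(sH+tG)X=0$ for
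all $s,t\in\IR$, where $A-\mu I_n=H+iG$ as above. So (\ref{eq:pencil})
holds by (I).
\end{proof}

\begin{lemma}\label{lem:pair}
Let $H,G\in M_n$ be Hermitian, and let $\bV,\bW$ be $k$-dimensional
subspaces of $\IC^n$. Suppose that $H\ge0$ on $\bV$, that $H\le0$ on
$\bW$, and that $G=0$ on each of $\bV$ and $\bW$. Then $H=G=0$ on some
$k$-dimensional subspace of $\bV+\bW$.
\end{lemma}

\begin{proof}
Suppose first that $\bV\cap\bW=\{0\}$. Restricting the two forms to
$\bV\oplus\bW$ and choosing bases of $\bV$ and $\bW$, we may take
$$H=\begin{pmatrix}H_1&C\\ C^*&-H_2\end{pmatrix},\qquad
G=\begin{pmatrix}0_k&B\\ B^*&0_k\end{pmatrix},\qquad H_1,H_2\ge0.$$
We need a $2k\times k$ isometry $Z$ with $Z^*HZ=Z^*GZ=0$. The
isometries form a compact set, so the pairs $(H,G)$ admitting such a
$Z$ form a closed set. Adding $\delta I_k$ to $H_1$, $H_2$ and $B$ for
small $\delta>0$, we may therefore assume that $H_1,H_2>0$ and that $B$
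is invertible.

The matrix $T=G^{-1}H$ has no real eigenvalue. Indeed, suppose
$(H-tG)\binom{x}{y}=0$ with $t\in\IR$ and $x,y\in\IC^k$. Multiplying on
the left by $(x^*,\,-y^*)$ and taking real parts gives
$x^*H_1x+y^*H_2y=0$, so $x=y=0$.

Thus one of the two open half planes bounded by $\IR$ contains at least
$k$ of the $2k$ eigenvalues of $T$. By (II), there is a $2k\times k$
isometry $Z$ with $TZ=ZR$, where all eigenvalues of $R\in M_k$ lie in
that half plane. Put $K=Z^*GZ$. Then $KR=Z^*HZ$ is Hermitian, so
$KR=R^*K$. If $p$ is the characteristic polynomial of $R$, it follows
that $p(R^*)K=Kp(R)=0$. But $p(R^*)$ is invertible, because the
eigenvalues of $R^*$ lie in the other half plane. Hence $Z^*GZ=K=0$ and
$Z^*HZ=KR=0$.

In general, put $\bU=\bV\cap\bW$. Each $u\in\bU$ satisfies $u^*Hu=0$.
Since $H$ is semidefinite on $\bV$ and on $\bW$, we get
$u^*Hx=0$ for all $x\in\bV+\bW$, and clearly $u^*Gx=0$ too. Write
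$\bV=\bU\oplus\bV'$ and $\bW=\bU\oplus\bW'$, so that
$\bV+\bW=\bU\oplus\bV'\oplus\bW'$. By the first case, $H=G=0$ on a
subspace of $\bV'\oplus\bW'$ of dimension $k-\dim\bU$. Its sum with
$\bU$ is the required subspace.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $H,G\in M_n$ be Hermitian, and put $P(t)=H+tG$. If
$\lambda_k(P(t))>0$ for all $t\in[\alpha,\beta]$, then there is an
$n\times k$ isometry $X$ such that $X^*P(t)X>0$ for all
$t\in[\alpha,\beta]$.
\end{lemma}

\begin{proof}
Call a nonempty bounded open interval $J$ {\it good} if some
$n\times k$ matrix $X$ satisfies $X^*P(t)X>0$ for all $t\in J$. Such an
$X$ has rank $k$, and may be replaced by an isometry with the same
range. By (I) and continuity, each point of $[\alpha,\beta]$ lies in a
good interval, and so finitely many good intervals cover
$[\alpha,\beta]$. It therefore suffices to show that the union of two
intersecting good intervals $J_1$ and $J_2$ is good.

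We may assume that neither interval contains the other and, after
translating $t$, that $0\in J_1\cap J_2$. Label them so that
$J_1\cup J_2=(a,c)$, where $a<0$ is the left endpoint of $J_1$ and
$c>0$ is the right endpoint of $J_2$. Let $X_j$ be a matrix for $J_j$.
Then
$$H_j:=X_j^*HX_j>0\quad(j=1,2),\qquad
X_1^*P(a)X_1\ge0,\qquad X_2^*P(c)X_2\ge0.$$
Form the $n\times2k$ matrix $Y=(X_1\ \ X_2)$ and the block diagonal
pencil
$$D(t)=(1-t/a)H_1\oplus(1-t/c)H_2,$$
which is positive definite for $a<t<c$. Then $Y^*P(t)Y-D(t)=E+tF$,
where $E,F\in M_{2k}$ are Hermitian matrices of the form
$$E=\begin{pmatrix}0_k&*\\ *&0_k\end{pmatrix},\qquad
F=\begin{pmatrix}a^{-1}X_1^*P(a)X_1&*\\
*&c^{-1}X_2^*P(c)X_2\end{pmatrix}.$$
The first diagonal block of $F$ is negative semidefinite and the second
is positive semidefinite. Lemma \ref{lem:pair}, applied to the pair
$(F,E)$ and the two coordinate subspaces, gives a $2k\times k$ isometry
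$Z$ with $Z^*EZ=Z^*FZ=0$. Consequently,
$$(YZ)^*P(t)(YZ)=Z^*D(t)Z>0\qquad\hbox{for } a<t<c,$$
and $(a,c)$ is good.
\end{proof}

\begin{lemma}\label{lem:hard}
For every $A\in M_n$, we have $\Omega_k(A)\subseteq\Lambda_k(A)$.
\end{lemma}

\begin{proof}
Let $\mu\in\Omega_k(A)$ and write $A-\mu I_n=H+iG$, so that
(\ref{eq:pencil}) holds. For each positive integer $m$, we have
$\lambda_k(H+m^{-1}I_n+tG)>0$ for all $t\in\IR$. By
Lemma \ref{lem:glue}, there is an $n\times k$ isometry $X_m$ with
$$X_m^*(H+m^{-1}I_n+tG)X_m>0\qquad\hbox{for } |t|\le m.$$
A subsequence of $(X_m)$ converges to an isometry $X$, and
$X^*HX+tX^*GX\ge0$ for every $t\in\IR$. This forces $X^*GX=0$ and
$X^*HX\ge0$. Thus $G=0$ and $H\ge0$ on the $k$-dimensional range $\bV$
of $X$.

The same argument for $-H$ gives a $k$-dimensional subspace $\bW$ on
which $G=0$ and $H\le0$. By Lemma \ref{lem:pair}, there is an
$n\times k$ isometry $Q$ with $Q^*HQ=Q^*GQ=0$, that is,
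$Q^*AQ=\mu I_k$.
\end{proof}

Lemmas \ref{lem:easy} and \ref{lem:hard} together prove
Theorem \ref{main}.

\section{Totally isotropic subspaces and matrix equations}

We close with two further results of \cite[Section 3]{LS}, to show
where they fit in the present approach. A subspace is {\it totally
isotropic} for $A\in M_n$ if $x^*Ay=0$ for all of its vectors $x,y$.
Such a subspace of dimension $k$ exists precisely when
$0\in\Lambda_k(A)$. Taking $\mu=0$ in Theorem \ref{main} therefore
gives the following formula.

\begin{theorem}
The largest dimension of a totally isotropic subspace for $A\in M_n$
equals the minimum, over $\xi\in[0,2\pi)$, of the number of nonnegative
eigenvalues of $e^{i\xi}A+e^{-i\xi}A^*$.
\end{theorem}

In \cite{LS}, assertion (\ref{eq:block}) is deduced from the main
theorem, and is then combined with the CS decomposition to solve the
matrix equation below, from which the other equations of that paper are
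derived. Here the equation needs only Lemma \ref{lem:pair}.

\begin{theorem}
For any $R,S\in M_k$, the equation $I_k+RZ+Z^*S^*-Z^*Z=0_k$ has a
solution $Z\in M_k$.
\end{theorem}

\begin{proof}
Let $B=H+iG$ be the block matrix in (\ref{eq:block}), with $H$ and $G$
Hermitian. The diagonal blocks of $H$ are $I_k$ and $-I_k$, and those
of $G$ are zero. By Lemma \ref{lem:pair}, there is an isometry
$Q=\binom{Q_1}{Q_2}$ with $Q_1,Q_2\in M_k$ and $Q^*BQ=0$. If $Q_1x=0$,
then $0=x^*Q^*BQx=-\|Q_2x\|^2=-\|x\|^2$. So $Q_1$ is invertible, and
$Z=Q_2Q_1^{-1}$ satisfies
$$I_k+RZ+Z^*S^*-Z^*Z=(Q_1^{-1})^*(Q^*BQ)Q_1^{-1}=0_k.$$
This is the required equation.
\end{proof}

\end{document}
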